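# Light emission from a scanning tunneling microscope: Retarded solution for finite and extended tips

Claude

*Autonomous unpublished manuscript*

**Abstract.** The emission from a current between a metal tip and a flat metal sample is calculated from the full Maxwell equations. The tip is any smooth body of revolution with a curved apex, and it may continue to infinity as a cone. The ratio of the apex radius $R$ to the wavelength is fixed but arbitrary. We take the gap $d$ small and the dielectric functions of order $(R/d)^{1/2}$, as they are at the gap-plasmon resonances. The junction impedance and the emitted power then have explicit resonance formulas, with a proved error of order $1/|\epsilon|$ up to logarithms. At leading order the tip shape and retardation enter through one complex number. The next term, of order $|\epsilon|^{-1/2}\ln^3|\epsilon|$, is due to the skin effect, and it red-shifts and broadens the resonances for every tip. A conical shank gives a radiative width linear in $\omega R/c$, whereas that of a sphere is cubic. We also obtain an upper limit on the emission that holds for all tip shapes.

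## I. INTRODUCTION

An electron tunneling in a scanning tunneling microscope (STM) can excite a plasmon trapped between the tip and a noble-metal sample, and part of the plasmon energy escapes as light [1–3]. The plasmon has a radius $a=(2Rd)^{1/2}$ of a few nanometers. The light is launched by the tip as a whole, on the scale of the wavelength. A theory of the emission has to connect these two scales.

Johansson [1] did so for a spherical tip, by solving the Kirchhoff integral equation numerically. He found that retardation lowers the resonance of a silver sample by 0.2–0.3 eV and broadens it, and suggested deeper penetration of the field into the metals as a cause. He left open the problem of a tip that extends toward its holder.

Extended tips have since been treated numerically, with non-retarded boundary charges [4], finite elements [5], and computed probe eigenmodes [6]. The analytical theories are mostly electrostatic [3,7–9]. The closest to this work is that of Schnitzer [8], who used matched expansions to obtain a resonance condition for two spheres to all orders in $1/\ln(R/d)$. He assumed the spheres to be smaller than the skin depth, and later pointed to retardation near contact as an unresolved issue [9]. Radiative reaction has been added to the theory of touching wires [10], and circuit models have been compared with simulations [11].

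Here we solve the retarded problem for a general axially symmetric tip in the small-gap limit. The solution inside the gap is Schnitzer's, supplemented by a source. The new elements are its coupling to a radiating tip of any size and shape, the skin-effect term, and a proof that the result approximates the Maxwell solution.

Section II gives the field and the main result. Section III treats the tunnel current, Sec. IV draws the physical consequences, and Sec. V concludes. The error estimates are proved in the Appendix.

## II. THE ELECTROMAGNETIC FIELD CALCULATION

### A. General considerations

The sample fills $z<0$. We first describe the *closed junction*, $d=0$. The tip is a smooth body of revolution that touches the sample only at the origin, where its surface is $z=f(\rho)=\rho^2/2R+O(\rho^4)$. Outside some sphere $r=r_0$ the tip is either absent or coincides with a cone $\theta<\theta_0<\pi/2$. The vacuum region is connected.

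The junction is opened by lifting the tip a distance $d$, so that the gap width is $h=d+f$. For an infinite tip the lift is tapered smoothly to zero along the shank inside $r_0$.

The sample and tip surfaces are $\Gamma_1$ and $\Gamma_2$, and their local dielectric functions $\epsilon_1,\epsilon_2$ have positive imaginary parts. The time dependence is $e^{-i\omega t}$, and $k=\omega/c$. The source is a current across the gap with a Gaussian profile, as in Ref. 1:
$$
\mathbf j=\hat z\,j(\rho),\qquad j=\frac{I}{\pi b^2}e^{-\rho^2/b^2}\equiv\frac{I}{2\pi a^2}F(\rho/a).
$$

The magnetic field is azimuthal. With $u=\rho H_\phi$ and $dm=d\rho\,dz/\rho$, Maxwell's equations state that $u$ is outgoing and that, for all test functions $v$,
$$
\mathfrak a(u,v)\equiv\int\left(\epsilon^{-1}\nabla u\cdot\nabla v-k^2uv\right)dm=\int j\,\partial_\rho v\,d\rho\,dz\equiv J(v).\tag{1}
$$

We define
$$
\lambda_j=-\frac{R}{a\epsilon_j},\qquad \lambda=\lambda_1+\lambda_2,\qquad \kappa_j=k\sqrt{-\epsilon_j}\quad(\operatorname{Re}\kappa_j>0).\tag{2}
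$$
The gap plasmons occur at $\lambda$ of order one. We therefore let $a/R\to0$ with the shape, $kR$, $b/a$ and $\lambda_{1,2}$ fixed, so that $a/R$ is of order $1/|\epsilon_j|$. The symbol $\tilde O(\eta)$ denotes a quantity bounded by $\eta$ times a fixed power of $\ln(R/a)$.

### B. The solution

Far from the apex the metals are nearly perfect conductors and the junction looks closed. Let $w$ be the outgoing vacuum solution in the closed junction, with $\partial_nw=0$ on the metals and
$$
w-\ell(\rho)\to0\ \text{ at the contact},\qquad \ell(\rho)=\ln(\rho/R)-\Lambda .\tag{3}
$$
The Appendix shows that this determines $w$ and the complex number $\Lambda$ uniquely, and that $\operatorname{Im}\Lambda>0$. Physically, $-4\pi i\omega\epsilon_0R\,[\Lambda-\ln(\rho/R)]$ is the admittance of everything outside radius $\rho$. The number $\Lambda$ depends only on the tip shape and on $kR$.

Near the apex we put $x=\rho/a$ and take $I=2\pi$. In the gap $u=U(x)$, and at depth $\zeta$ in either metal
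$$
u=x\int_0^\infty \hat D(y)J_1(xy)e^{-y\zeta/a}dy .
$$
Thus $\hat D$ is the zeroth-order Hankel transform of $D=U'/x$. Inserting this into Eq. (1), with $h\approx d(1+x^2)$ and without the $k^2$ term, gives
$$
(1+x^2)(D-F)-2\lambda\varphi=A,\qquad \varphi(x)=\int_0^\infty\hat D(y)J_0(xy)\,dy,\tag{4}
$$
where $A$ is a constant. The transform of Eq. (4) is a two-dimensional Coulomb problem,
$$
\left(1-\Delta_y-\frac{2\lambda}{y}\right)\hat D=(1-\Delta_y)\hat F+2\pi A\,\delta^{(2)}(\mathbf y),\qquad \hat F=e^{-b^2y^2/4a^2}.
$$

The Laguerre functions $e_n=e^{-y}L_n(2y)$ obey $(1-\Delta_y)e_n=(2n+1)e_n/y$. We expand $\hat F=\sum c_ne_n$, where the coefficients $c_n=2\int_0^\infty\hat Fe_n\,dy$ decrease faster than any power of $n$. The decaying solution is
$$
\hat D=\sum_{n\ge0}\frac{(n+\frac12)c_n}{n+\frac12-\lambda}\,e_n+AG,\qquad G=\Gamma(\tfrac12-\lambda)\,e^{-y}\,\mathsf U(\tfrac12-\lambda,1,2y).\tag{5}
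$$
Here $\mathsf U$ is Tricomi's function. At small $y$,
$$
G=-\left[\ln2y+\psi(\tfrac12-\lambda)+2\gamma\right]+O(y\ln y),
$$
where $\psi$ is the digamma function and $\gamma$ is Euler's constant. We shall need the two sums
$$
T=\sum_{n\ge0}\frac{(n+\frac12)c_n}{n+\frac12-\lambda},\qquad S=\lambda\sum_{n\ge0}\frac{(n+\frac12)c_n^2}{n+\frac12-\lambda}.\tag{6}
$$

The function $\hat D(qa)$ is the transform $q\int U J_1(q\rho)\,d\rho$ of the inner field. The same transform of $\ell$ is $-[\ln(qR/2)+\gamma+\Lambda]$. The inner field joins the outer field $Aw$ if $\hat D(qa)$ agrees with $A$ times this expression as $qa\to0$. This requires
$$
A=-\frac{T}{\mathcal D_0},\qquad \mathcal D_0=\Lambda+\tfrac12\ln\frac{R}{32d}-\gamma-\psi(\tfrac12-\lambda).\tag{7}
$$
Since $-\operatorname{Im}\psi(\frac12-\lambda)=\operatorname{Im}\lambda\sum_n|n+\frac12-\lambda|^{-2}>0$, the denominator stays away from zero.

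So far the skin effect has been left out. A component with lateral wave number $q$ really decays into the metal at the rate $(q^2+\kappa_j^2)^{1/2}$. The Appendix shows that this changes $\mathcal D_0$ into
$$
\mathcal D=\mathcal D_0+\delta\Lambda,\qquad \delta\Lambda=2kR\sum_{j=1,2}\frac{W_j}{\sqrt{-\epsilon_j}},\tag{8}
$$
where
$$
W_j=\lim_{\rho_1\to0}\left[\int_{\Gamma_j(\rho_1)}w^2\frac{ds}{\rho}+\frac{\ell(\rho_1)^3}{3}\right]+\frac{X_j^3}{3}+\Big(1+\frac{\pi^2}{6}\Big)X_j+\frac{5\zeta(3)-8}{12},\tag{9}
$$
$$
X_j=\ln(\kappa_jR)+\Lambda+\gamma-1 .
$$
Here $ds$ is arc length along the meridian, and $\Gamma_j(\rho_1)$ is the surface with the part within radius $\rho_1$ of the contact removed. On an infinite surface the integral converges as an oscillatory integral.

### C. Emitted power

The junction impedance is $Z=-I^{-2}\int\mathbf E\cdot\mathbf j\,dV$, and the source delivers the power $\frac12I^2\operatorname{Re}Z$. We define the emitted power $\frac12I^2\mathcal R$ as the outward flux through the vacuum, averaged with a smooth weight over the spheres $r_0<r<r_0+R$. It counts photons together with surface waves that leave along the sample and the shank.

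Our main result is the following. *In the limit defined in Sec. II A, Eq. (1) has a unique outgoing solution, and*
$$
Z=\frac{i}{4\pi\epsilon_0\omega R}\left[\frac{T^2}{\mathcal D}-S+\tilde O(a/R)\right],\tag{10}
$$
$$
\mathcal R=\frac{1}{4\pi\epsilon_0\omega R}\left[\mathcal G\left|\frac{T}{\mathcal D}\right|^2+\tilde O(a/R)\right],\qquad \mathcal G=\operatorname{Im}\Lambda+\tilde O\big(\sqrt{a/R}\big).\tag{11}
$$
*The factor $\mathcal G$, given in Eq. (A14), is independent of the source and, for given $\epsilon_j$, of the gap width. On bounded vacuum regions away from the contact, $u=(I/2\pi)[Aw+\tilde O(\sqrt{a/R})]$ in the energy norm.*

One perfect-conductor problem, with no small gap to resolve, therefore serves for all gap widths, materials and sources.

### D. Comparison with other methods

The scheme of Ref. 1 is exact for a sphere at any $d$ and $\epsilon_j$, but its multipole basis has to grow like $(R/d)^{1/2}$. Equations (10) and (11) apply to general shapes and improve as the gap closes.

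For a sphere at $k=0$ we find below that $\Lambda=\gamma+\ln2$. The condition $\mathcal D_0=0$ then reads $2\psi(\frac12-\lambda)=\ln(R/8d)$, which is the condition found by Schnitzer [8]. For $\lambda=0$, Eq. (10) with $\delta\Lambda$ omitted gives the classical capacitance $4\pi\epsilon_0R[\frac12\ln(2R/d)+\gamma]$.

Describing an optical antenna by an impedance is a known idea [11,12]. In the present case all the circuit elements follow from Maxwell's equations, without adjustable parameters.

## III. THE SOURCE

The tunnel current is much narrower than the plasmon. Green's identity gives $\int Ge_n\,dy=1/(2n+1-2\lambda)$, and hence
$$
T=1+2\lambda\int_0^\infty G\hat F\,dy.
$$
For $\operatorname{Re}\lambda<\frac12$ one has
$$
G=\int_0^\infty e^{-y(1+2t)}t^{-1/2-\lambda}(1+t)^{\lambda-1/2}dt,
$$
so that $\int G\,dy=\sum_n(-1)^n/(n+\frac12-\lambda)$. This extends analytically in $\lambda$. As $b/a\to0$ we obtain
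$$
T\to1+\lambda\left[\psi\left(\tfrac34-\tfrac\lambda2\right)-\psi\left(\tfrac14-\tfrac\lambda2\right)\right].\tag{12}
$$

For an ohmic junction at bias $V_b$ and zero temperature, the standard shot-noise theory [13] gives the number of emitted quanta per electron,
$$
Y=\frac{e^2}{\pi\hbar}\int_0^{eV_b/\hbar}\mathcal R(\omega)\left(1-\frac{\hbar\omega}{eV_b}\right)\frac{d\omega}{\omega}.\tag{13}
$$
With $\operatorname{Re}Z$ in place of $\mathcal R$, the same integral is the fraction of electrons that tunnel inelastically. As in Ref. 1, we leave out transitions inside the electrodes, which are treated in Ref. 14.

## IV. RESULTS

The resonances are the zeros of $\mathcal D$. A small addition $\delta$ to $\mathcal D$ moves a zero by $-\delta/\psi'(\frac12-\lambda)$, and $\psi'>0$ on the real axis. If $\operatorname{Re}\delta>0$, the resonant value of $\lambda$ falls and that of $-\epsilon$ rises, which for a metal is a red shift. If $\operatorname{Im}\delta>0$, the line broadens.

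The low-frequency and low-loss limits below are taken in the formulas of Sec. II, after $a/R\to0$.

### A. Finite tips

Let $w_0$ and $\Lambda_0$ refer to $k=0$, and let $w_0\simeq-p\sin^2\theta/r$ at large $r$. On the sphere $r=r_0$, the outgoing multipole of order $l$ has the logarithmic derivative
$$
-\frac{l}{r_0}+\frac{k^2r_0}{2l-1}+ik^3r_0^2\,\delta_{l1}+O(k^4).
$$
Green's identity for $w$ and $w_0$, in which the contact contributes $(\Lambda-\Lambda_0)/2R$, then gives
$$
\Lambda=\Lambda_0+2Rk^2\int_{\rm vac}w_0^2\,dm+\tfrac43iRp^2k^3+O(k^4).\tag{14}
$$
The $k^2$ term is positive. Retardation in the vacuum therefore red-shifts the resonances of every small finite tip.

For a sphere, Kelvin's images are charges $\pm1/n$ at $z=\pm R/n$. On the sample they give
$$
w_0=-\sum_{n\ge1} n^{-1}(1+n^2\rho^2/R^2)^{-1/2}.
$$
The limits of small and large $\rho$ yield $\Lambda_0=\gamma+\ln2$ and $p=\pi^2R/6$. With $Z_0=1/\epsilon_0c$, the leading terms are
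$$
\operatorname{Im}\Lambda\simeq\frac{\pi^4}{27}(kR)^3,\qquad \mathcal R\simeq\frac{\pi^3}{108}Z_0(kR)^2\left|\frac T{\mathcal D_0}\right|^2.\tag{15}
$$

### B. Conical tips

A cone and a plane form a transmission line [15]. Its principal wave is $u\propto e^{ikr}$, independent of $\theta$. All other outgoing waves obey their static boundary condition at $r_0$ up to $O(k^2)$.

Let $w_c$ be the amplitude of the principal wave at $r_0$. Integrating the wave equation over $r<r_0$ gives
$$
ik\,w_c\ln\cot\frac{\theta_0}2+k^2\int_{r<r_0}w\,dm=\frac1{2R}.
$$
Moreover, $w-w_c$ is a real static solution up to $O(k)$. It follows that
$$
\Lambda=\frac i\nu+\Lambda_1+O(kR),\qquad \nu=2kR\ln\cot\frac{\theta_0}2,\tag{16}
$$
with $\Lambda_1$ real. The leading term of Eq. (11) becomes
$$
\mathcal R\simeq\frac{Z_c\,|T|^2}{\left|1-i\nu\left[\Lambda_1+\frac12\ln(R/32d)-\gamma-\psi(\frac12-\lambda)\right]\right|^2},\qquad Z_c=\frac{Z_0}{2\pi}\ln\cot\frac{\theta_0}2 .\tag{17}
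$$

For $\nu\ln(R/d)\ll1$ the resonances lie at $\lambda\simeq n+\frac12-i\nu$. Their radiative width is linear in $kR$, whereas that of a sphere is cubic. The factor $(kR)^2$ of Eq. (15) is absent from Eq. (17). A small sphere is thus a poor model of an extended tip as an antenna, even when the apex radii agree.

### C. Field penetration into the metals

For large $|\kappa_j|R$, Eqs. (8) and (9) give
$$
\delta\Lambda\simeq\tfrac23kR\sum_j(-\epsilon_j)^{-1/2}\ln^3|\kappa_jR| .
$$
The coefficient does not depend on the shape, and its real and imaginary parts are both positive. Field penetration therefore red-shifts and broadens the resonances for every tip, as was suggested for the sphere in Ref. 1.

To see the size of the effect, take a sphere with $R=300$ Å, $d=5$ Å and $kR=0.33$, and the silver-like value $\epsilon_1=\epsilon_2=-15$. With $\Lambda=\Lambda_0$, the explicit polynomial in Eq. (9) alone gives $\delta\Lambda\approx1.1$. This is as large as the non-retarded term $\frac12\ln(R/8d)\approx1.0$, and it moves the first resonance from $\lambda\approx0.90$ to $0.80$. The estimate is only indicative, since $\kappa R\approx1.3$ and we have dropped the integrals in Eqs. (9) and (14).

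At leading order the materials enter only through $\lambda_1+\lambda_2$. Interchanging the tip and sample materials therefore changes the emission only through $\delta\Lambda$ and $\mathcal G$, by a relative amount $\tilde O(|\epsilon|^{-1/2})$.

### D. An upper limit on the emission

The two terms in $\operatorname{Im}\mathcal D_0=\operatorname{Im}\Lambda-\operatorname{Im}\psi$ are positive, so $|\mathcal D_0|^2\ge-4\operatorname{Im}\Lambda\operatorname{Im}\psi$. Every tip with apex radius $R$ therefore satisfies
$$
\mathcal R\le\frac{Z_0}{16\pi kR}\left[\frac{|T|^2}{-\operatorname{Im}\psi(\frac12-\lambda)}+\tilde O\big(\sqrt{a/R}\big)\right].\tag{18}
$$
This is a conjugate-matching bound, related in spirit to the passivity limits of Ref. 16.

For a narrow source and $\lambda=\frac12+i\lambda''$ with small $\lambda''$, the limit is approximately $Z_0/(16\pi kR\lambda'')$. When $\lambda''\ln(R/d)\ll1$, Eq. (17) reaches this value for
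$$
2kR\ln\cot(\theta_0/2)=\lambda''.\tag{19}
$$
In that regime a plain cone with this opening angle emits as strongly as any tip can.

## V. CONCLUSIONS AND OUTLOOK

We have obtained the retarded impedance and emission of an STM junction for finite and infinite tips of revolution, with an error of order $1/|\epsilon|$ up to logarithms. The solution separates the gap plasmon, the antenna formed by the tip, and the skin layer.

The result is asymptotic. The constants in the error bounds are not explicit, and we have not shown them to be uniform as $kR$, $b/a$ or the losses tend to zero. In the visible range $|\epsilon|$ is only 10–20, and the accuracy there has not been tested numerically. Nonlocal response and tips without axial symmetry remain to be treated.

## APPENDIX

We set $R=1$ and $I=2\pi$. Constants $C$ are independent of $a$, and an overbar denotes complex conjugation.

### 1. Basic inequalities

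We impose the outgoing condition by complex scaling. Choose $\tau>0$ with $\tau\le\arg\epsilon_j\le\pi-\tau$. For $r>r_0+1$, where the geometry is invariant under dilation, put $\tilde r=re^{i\vartheta(r)}$ and $\alpha=d\tilde r/dr$. Let $\vartheta$ rise smoothly from $0$ to $\vartheta_0=\tau/4$, with $0\le r\vartheta'\le\vartheta_0/4$. The integrand of $\mathfrak a$ becomes
$$
\epsilon^{-1}\left(u_rv_r/\alpha+\alpha u_\theta v_\theta/\tilde r^2\right)-k^2\alpha uv.
$$
We use the norm
$$
\|v\|^2=\int_{\rm vac}|\nabla v|^2dm+a\int_{\rm met}|\nabla v|^2dm+\int|v|^2dm .
$$

The gradient coefficients, and the coefficient of $uv$ at large $r$, have arguments in $[-\pi+\vartheta_0,\vartheta_0/4]$. This sector is narrower than $\pi$, so for some fixed $r_1$
$$
\|v\|^2\le C|\mathfrak a(v,\bar v)|+C\int_{r<r_1}|v|^2dm .\tag{A1}
$$
Inside the metals all coefficients have arguments in $[-\pi,-3\vartheta_0]$, so the Dirichlet problem there is coercive.

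By the gap we mean the region $0<z<h$, $\rho<\rho_0$, with $\rho_0$ small and fixed. Let $V(\rho)$ be the average of $v$ across it. The Schwarz inequality gives
$$
\int\frac h\rho|V'|^2d\rho\le C\|v\|^2,\qquad |v-V|^2\le h\int_0^h|v_z|^2dz,\qquad |V|\le C\min\left(\frac\rho a,|\ln\rho|^{1/2}\right)\|v\| .
$$
For $a\le r\le\rho_0$ it follows that
$$
\int_{{\rm gap},\,\rho<r}|v|^2dm\le Cr^2|\ln r|\,\|v\|^2,\qquad \|v\|_\Gamma^2\equiv\sum_j\int_{\Gamma_j}|v|^2\frac{ds}\rho\le C\ln^2a\,\|v\|^2 .\tag{A2}
$$
The first bound also holds in the closed junction. For a function $\Phi$ of $\rho$ alone, the gap contributes to $\mathfrak a(\Phi,v)$ exactly
$$
\int\left[h\Phi'V'-f'\Phi'\,\big(v|_{z=h}-V\big)-k^2h\Phi V\right]\frac{d\rho}\rho .\tag{A3}
$$

Below, $\chi(\rho)$ is a fixed smooth cutoff supported in the gap and equal to 1 near the axis. The cutoff $\chi_a$ equals 1 for $\rho<a$ and 0 for $\rho>2a$.

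### 2. The closed junction

Let $\mathfrak a_0$ be the vacuum part of the form at $d=0$. Functions that vanish near the contact are dense in its energy space, as one sees by truncating $v$ and applying a logarithmic cutoff. Equations (A1) and (A2), with local compactness away from the contact, make the problem Fredholm of index zero.

A finite-energy solution without sources carries no flux. Its outgoing partial waves outside $r_0$ therefore vanish, and by unique continuation it is zero. Hence the problem is uniquely solvable.

Now use Eq. (A3) with $h=f$ and $\Phi=\chi\ln\rho$. Since $f/\rho^2=\frac12+O(\rho^2)$, and the constant integrates to zero against $V'$, the functional $v\mapsto\mathfrak a_0(\chi\ln\rho,v)$ is bounded. For $v$ supported in $\rho<r$, it is at most
$$
Cr\|\nabla v\|_2+Cr|\ln r|\,\|v\|_2,
$$
where $\|\cdot\|_2$ is the norm of $L^2(dm)$. There is thus a unique solution $w=\chi\ln\rho+\tilde w$ with $\tilde w$ of finite energy.

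Let $E(r)=\int_{{\rm gap},\,\rho<r}|\nabla\tilde w|^2dm$, and let $c(r)$ be the gap average of $\tilde w$ at $\rho=r$. Test the equation on $\rho<r$ with the conjugate of $\tilde w-c(r)$. By Poincaré's inequality across the gap, the boundary term is at most $f(r)E'(r)$. Also $\|\tilde w-c(r)\|_2\le CrE^{1/2}$ and $\|w\|_2\le Cr|\ln r|$ on this region. Therefore
$$
E\le Cr^2E'+Cr^2.
$$
Multiplying by $r^{-2}e^{1/Cr}$ and integrating from $r$ to a fixed radius gives $E\le Cr^2$.

Summation over dyadic intervals shows that $c(r)=-\Lambda+O(r)$, which defines $\Lambda$. The regular part $w_1=w-\chi\ell$ then obeys
$$
\int_{{\rm gap},\,\rho<r}\left(|\nabla w_1|^2+\frac{|w_1|^2}{r^2}\right)dm\le Cr^2,\qquad \int_{\Gamma_j,\,r<\rho<2r}\left(|\partial_sw_1|^2+\frac{|w_1|^2}{r^2}\right)\frac{ds}\rho\le C .\tag{A4}
$$
The second bound follows from the first by the local gradient estimate for the Neumann problem on boxes of side $f(\rho)$. There $w_1$ has volume source $O(\rho^{-2})$ and boundary data $O(1)$.

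Evaluating the conserved flux near the contact gives
$$
\operatorname{Im}\int\bar w\,\partial_nw\,\frac{ds}\rho=\tfrac12\operatorname{Im}\Lambda .\tag{A5}
$$
This is strictly positive, because zero flux would imply $w=0$.

For a smooth source functional $g$ supported away from the contact, the same arguments give a finite-energy solution $w_g$. It tends to a constant $c_g$ at the contact, and $w_g-\chi c_g$ satisfies Eq. (A4). Green's identity with $w$ gives $c_g=-2g(w)$.

### 3. The metals, and stability

From now on, trial functions are extended into the metals as exact solutions. Metal $j$ then contributes $\epsilon_j^{-1}\int_{\Gamma_j}(N_ju)v\,ds/\rho$ to $\mathfrak a$, where $N_j$ is the Dirichlet-to-Neumann map.

The Cartesian components of $\mathbf H$ satisfy $(\Delta-\kappa_j^2)H=0$, with $|\kappa_j|$ of order $a^{-1/2}$. We use two classical facts about this Dirichlet problem, which is elliptic with a parameter [17]:

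1. The solution satisfies $\int_{\rm met}|u|^2dm\le C|\kappa_j|^{-1}\|u\|_\Gamma^2$.
2. Up to an operator bounded on $L^2(\Gamma_j)$ uniformly in $\kappa_j$, the map $N_j$ is the pseudodifferential operator with symbol $(|q|^2+\kappa_j^2)^{1/2}$.

Both facts rest on local constructions, and our coefficients and surfaces are uniformly smooth.

Let $B$ be the flat operator that multiplies the transform $\hat\Phi(q)=q\int\Phi J_1(q\rho)\,d\rho$ by $q$. The surface metric near the apex is flat up to $O(\rho^2)$. Fact 2 therefore gives
$$
\|(N_j-\kappa_j)v\|_\Gamma\le C\left(\|v\|_\Gamma+\|\partial_sv\|_\Gamma\right),
$$
$$
\big\|N_j\Phi-(B^2+\kappa_j^2)^{1/2}\Phi\big\|_\Gamma\le C\left(\|\Phi\|_\Gamma+\|\rho^2\Phi'\|_\Gamma\right).\tag{A6}
$$
In the second line $\Phi$ is supported in the gap, and the flat operator is cut off smoothly outside a larger neighborhood of the apex.

We claim that, for small $a$,
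$$
\|u\|\le C\sup_v|\mathfrak a(u,v)|/\|v\| .\tag{A7}
$$
Suppose not. Then there is a sequence with $a\to0$ and $\|u\|=1$ along which the supremum tends to zero.

A subsequence converges weakly in the vacuum, away from the contact, to a function of finite energy. Take a smooth test function that vanishes near the contact, and extend it into the metals through a layer of thickness $a^{1/2}$. The metal part of its norm tends to zero. The limit therefore solves the homogeneous closed problem, and it vanishes.

Local compactness and Eq. (A2) now give $\int_{{\rm vac},\,r<r_1}|u|^2dm\to0$. Fact 1 and Eq. (A2) give $\int_{\rm met}|u|^2dm\to0$. These limits contradict Eq. (A1), which proves Eq. (A7). Because $\mathfrak a$ is symmetric, Eq. (A7) also gives existence and uniqueness.

### 4. The trial field and its residual

The function $\hat D-AK_0$ decays rapidly. Near $y=0$ it is a constant plus $O(y\ln y)$, with the corresponding bounds on all derivatives. The usual dyadic estimate for Fourier transforms gives
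$$
D=A/(1+x^2)+O(x^{-3}\ln x).
$$
Together with Eq. (7), this shows that for $x>2$
$$
|U-A\ell|+x\,|\partial_x(U-A\ell)|+|\varphi|+x|\varphi'|\le C\,\frac{\ln x}{x}.\tag{A8}
$$

We carry $w_1$ over to the open junction at fixed $z/h$ in the gap, and by a smooth displacement $O(d)$ elsewhere. For $\rho>a$ this changes the coefficients of the form by a relative amount $O(a^2/\rho^2)$ in the gap and $O(a^2)$ elsewhere. In the vacuum we take
$$
u_a=\Phi+A(1-\chi_a)w_1,\qquad \Phi=\chi U,
$$
and we define $\operatorname{Res}(v)=\mathfrak a(u_a,v)-J(v)$.

By Eqs. (A2) and (A4), the change of coefficients and the transfer of $1-\chi_a$ from $w_1$ to $v$ each cost $\tilde O(a)\|v\|$. Since $\mathfrak a_0(w,(1-\chi_a)v)=0$, the vacuum part of the residual is
$$
\mathfrak a_{\rm vac}(\Phi,v)-A\,\mathfrak a_0\big(\chi\ell,(1-\chi_a)v\big)-J(v)+\tilde O(a)\|v\| .
$$

We apply Eq. (A3) to the first two terms, and the same averaging to $J$.

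- The slope terms and the $k^2$ terms cancel up to $\tilde O(a)\|v\|$, by Eq. (A8).
- The term with $(\chi_aV)'$ is $\tilde O(a^2)\|v\|$, because $f/\rho^2=\frac12+O(\rho^2)$.
- The remaining coefficient of $V'$ is $\lambda\chi\varphi+\tilde O(a\rho)$, by Eqs. (4) and (A8).

Integrating by parts and using $BU=-\rho\,\partial_\rho\varphi/a$, we find that the vacuum part equals
$$
a\lambda\int\chi\,(BU)\,V\,\frac{d\rho}\rho+\tilde O(a)\|v\| .
$$

Since $\int|BU|^2h\,d\rho/\rho=\tilde O(1)$ over the gap, $V$ may be replaced by the trace of $v$ on either surface, and $d\rho$ by $ds$. We may also replace $\chi BU$ by $B\Phi$. Indeed, the commutator $[B,\chi]$ is bounded on $L^2$ and its kernel falls off as the inverse cube of the distance, so $\|[B,\chi]U\|_\Gamma=\tilde O(1)$.

Finally we add the metal terms, using Eqs. (A4) and (A6) and $a\lambda=-\sum_j\epsilon_j^{-1}$. With $m_j(q)=(q^2+\kappa_j^2)^{1/2}-q$, the result is
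$$
\operatorname{Res}(v)=\sum_j\epsilon_j^{-1}\int_{\Gamma_j}\big[m_j(B)\Phi+\kappa_j(u_a-\Phi)\big]v\,\frac{ds}\rho+\tilde O(a)\|v\| .\tag{A9}
$$
Since $|m_j|\le C|\kappa_j|$, the residual has norm $\tilde O(a^{1/2})$. Equation (A7) then gives
$$
\|u-u_a\|=\tilde O(a^{1/2}).\tag{A10}
$$

The same construction applies to a source $g$ away from the contact. The outer field is then $v_0=A'w+w_g$, the inner solution is $\hat D=A'G$, and matching gives $A'=c_g/\mathcal D_0$. This trial field is also within $\tilde O(a^{1/2})$ of the exact solution.

### 5. The skin term

Let $v_a$ be either of these trial fields, with inner part $\Phi_2$ and outer field $v_0$. We write $m_j=\kappa_j+(m_j-\kappa_j)$, where $|m_j-\kappa_j|\le Cq$. The second part contributes only $\tilde O(1)$ when it is paired with a function whose $H^1(\Gamma)$ norm is $\tilde O(1)$. Equation (A9) therefore becomes
$$
\operatorname{Res}(v_a)=\sum_j\epsilon_j^{-1}\left\{\kappa_j\left[\int_{\Gamma_j}u_av_a\frac{ds}\rho-\int\Phi\Phi_2\frac{d\rho}\rho\right]+\int_0^\infty m_j\hat\Phi\hat\Phi_2\frac{dq}q\right\}+\tilde O(a).\tag{A11}
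$$

In this expression we may replace the trial fields by their outer fields, and $\Phi,\Phi_2$ by the singular parts of those fields. The two integrals in the square bracket are then taken together. In the bracket the replacement costs $\tilde O(a)$, by Eqs. (A4) and (A8). The transforms change by $\min(qa,1)$ times logarithms, while $|m_j|\le C\min(|\kappa_j|,|\kappa_j|^2/q)$. The last integral thus changes by $\tilde O(|\kappa_j|^2a)=\tilde O(1)$.

We denote the resulting bilinear form of the outer fields by $\mathcal W$. Then
$$
\operatorname{Res}(v_a)=A\,\mathcal W(w,v_0)+\tilde O(a).\tag{A12}
$$

In $\mathcal W(w,w)$, the singular part $\chi\ell$ may be exchanged for any decaying function that differs from it by a regular term. The cost is $O(1)$ inside the braces. The terms that involve only $\chi\ell$ are polynomials in $\Lambda$, so it suffices to evaluate them for real $\Lambda$.

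We choose $-K_0(\mu\rho)$ with $\mu=2e^{-\gamma-\Lambda}$, whose transform is $-\frac12\ln(1+q^2/\mu^2)$. The integrals needed are
$$
\int_0^\infty\rho^{s-1}K_0^2\,d\rho=\frac{2^{s-3}\Gamma(s/2)^4}{\Gamma(s)},\qquad \int_0^\infty q^{s-1}m_j\,dq=\frac{\kappa_j^{1+s}\,\Gamma(1+\frac s2)\Gamma(\frac{1-s}2)}{\sqrt\pi\,s(1+s)}\quad(0<s<1),
$$
$$
\int_0^Q\ln^2(1+q^2)\frac{dq}{4q}=\tfrac13\ln^3Q+\tfrac14\zeta(3)+o(1).
$$
Expanding the first two about $s=0$ gives
$$
\int_{\rho_1}^\infty K_0^2(\mu\rho)\frac{d\rho}\rho=-\frac{\ell(\rho_1)^3}3+\frac{\zeta(3)}3+o(1),
$$
$$
\frac1{\kappa_j}\int_0^\infty m_j\ln^2\Big(1+\frac{q^2}{\mu^2}\Big)\frac{dq}{4q}=\frac{X_j^3}3+\Big(1+\frac{\pi^2}6\Big)X_j-\frac23+\frac34\zeta(3)+O(1/\kappa_j).
$$
These combine to give Eq. (9). Since $\kappa_j/\epsilon_j=-k/\sqrt{-\epsilon_j}$, we obtain
$$
\mathcal W(w,w)=-\tfrac12\delta\Lambda+\tilde O(a).\tag{A13}
$$

### 6. Impedance and emitted power

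Put $e=u-u_a$. The symmetry of $\mathfrak a$ gives $J(e)=-\operatorname{Res}(u)$. By Eq. (A10), $\operatorname{Res}(e)=\tilde O(a)$. Equations (A12) and (A13) then yield
$$
J(e)=\tfrac12A^2\delta\Lambda+\tilde O(a).
$$
From Eq. (4), Parseval's identity and $2\lambda\int G\hat F\,dy=T-1$, we have
$$
J(u_a)-\int j^2\rho\,d\rho\,dz=\tfrac12(AT+S)+\tilde O(a).
$$
Finally,
$$
Z=-\frac{i}{2\pi\omega\epsilon_0}\left[J(u)-\int j^2\rho\,d\rho\,dz\right],\qquad AT+A^2\delta\Lambda=-\frac{T^2}{\mathcal D}+\tilde O(a).
$$
This proves Eq. (10).

Let $\eta(r)$ rise from 0 to 1 across the averaging shell. The emitted power is $(\pi/\omega\epsilon_0)\operatorname{Im}\int_{\rm vac}\bar u\,\nabla u\cdot\nabla\eta\,dm$. In the shell $u=Aw+e$, so by Eqs. (A5) and (A10)
$$
\operatorname{Im}\int_{\rm vac}\bar u\,\nabla u\cdot\nabla\eta\,dm=\tfrac12|A|^2\operatorname{Im}\Lambda+\operatorname{Im}\big[\bar A\,g(e)\big]+\tilde O(a),
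$$
where
$$
g(v)=\int_{\rm vac}(\bar w\nabla v-v\nabla\bar w)\cdot\nabla\eta\,dm,\qquad g(w)=i\operatorname{Im}\Lambda .
$$

By symmetry, $g(e)$ equals $-\operatorname{Res}$ evaluated on the exact solution with source $g$. Replacing that solution by its trial field costs $\tilde O(a)$. With $A'=-2g(w)/\mathcal D_0$, Eqs. (A12) and (A13) give
$$
g(e)=-A\,g(w)\frac{\delta\Lambda}{\mathcal D_0}-A\,\mathcal W(w,w_g)+\tilde O(a).
$$
Both $\delta\Lambda$ and $\mathcal W$ are $\tilde O(a^{1/2})$. The flux integral is therefore $\frac12\mathcal G|T/\mathcal D|^2+\tilde O(a)$, with
$$
\mathcal G=\operatorname{Im}\Lambda-2\operatorname{Im}\mathcal W(w,w_g).\tag{A14}
$$
This involves only the closed junction and the $\epsilon_j$, and Eq. (11) follows.

## REFERENCES

1. P. Johansson, Phys. Rev. B **58**, 10823 (1998); arXiv:cond-mat/9809234.
2. P. Johansson, R. Monreal, and P. Apell, Phys. Rev. B **42**, 9210 (1990).
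3. R. W. Rendell and D. J. Scalapino, Phys. Rev. B **24**, 3276 (1981).
4. J. Aizpurua, S. P. Apell, and R. Berndt, Phys. Rev. B **62**, 2065 (2000).
5. P. Chu and D. L. Mills, Phys. Rev. B **84**, 045430 (2011).
6. B. Allen *et al.*, arXiv:2607.23950.
7. V. V. Klimov and D. V. Guzatov, Phys. Rev. B **75**, 024303 (2007).
8. O. Schnitzer, Phys. Rev. B **92**, 235428 (2015).
9. O. Schnitzer, arXiv:1807.01636.
10. A. Aubry, D. Y. Lei, S. A. Maier, and J. B. Pendry, Phys. Rev. B **82**, 205109 (2010).
11. F. Benz *et al.*, arXiv:1512.05521.
12. J.-J. Greffet, M. Laroche, and F. Marquier, Phys. Rev. Lett. **105**, 117701 (2010).
13. D. Hone, B. Mühlschlegel, and D. J. Scalapino, Appl. Phys. Lett. **33**, 203 (1978); G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling* (Plenum, New York, 1992).
14. U. Muniain, R. Esteban, J. Aizpurua, and J.-J. Greffet, Phys. Rev. X **14**, 021017 (2024).
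15. S. A. Schelkunoff, Proc. IRE **29**, 493 (1941).
16. O. D. Miller *et al.*, Opt. Express **24**, 3329 (2016).
17. M. S. Agranovich and M. I. Vishik, Russ. Math. Surv. **19**(3), 53 (1964); G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed. (Birkhäuser, Boston, 1996).
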